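\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\Om{\Omega}
\def\Ga{\Gamma}
\def\Th{\Theta}
\def\be{\beta}
\def\cd{\partial}
\def\Ra{\mathrm{Ra}}
\def\Nu{\mathrm{Nu}}
\def\Pra{\mathrm{Pr}}
\def\div{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Heat transport by steady planar \\ horizontal convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the Nusselt number of steady solutions to the 2D Boussinesq system in a rectangle which is heated non-uniformly along one horizontal wall. At a fixed Prandtl number every such solution satisfies $\Nu\le c\,\Ra^{1/4}$ if the heated wall is no-slip, and $\Nu\le c\,\Ra^{5/18}$ if it is stress-free. Both bounds improve the Siggers--Kerswell--Balmforth bound $\Nu\le c\,\Ra^{1/3}$, so steady planar flows cannot reach the ultimate regime of horizontal convection. Rossby's exponent $1/5$ is obtained only for no-slip flows with a bounded number of cells.
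\end{abstract}

\section{Introduction and Main Results}

Let $\Om=(0,L)\times(0,1)$ be a rectangle with coordinates $(x,z)$, and let $\Ga=(0,L)\times\{0\}$ be its lower side. We study the steady problem of horizontal convection
\begin{equation}\label{System}
\left\{\quad
\begin{gathered}
\Pra^{-1}(u\cdot\nabla)u-\Delta u+\nabla p \,=\, \Ra\, T e_z,\qquad \div u=0 \qquad\mbox{in}\quad\Om,\\
u\cdot\nabla T-\Delta T\,=\,0 \qquad\mbox{in}\quad\Om,\\
T|_{\Ga}=T_0,\qquad \cd_\nu T|_{\cd\Om\setminus\Ga}=0,\qquad u\cdot\nu|_{\cd\Om}=0 .
\end{gathered}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the temperature $T$. The constants $\Ra>0$ and $\Pra>0$ are the Rayleigh and Prandtl numbers, $\nu$ is the outer normal, and the temperature of the wall satisfies
\begin{equation}\label{Data}
T_0\in C^2([0,L]),\qquad 0\le T_0\le 1 .
\end{equation}
Each of the four sides of $\Om$ is either {\it no-slip}, i.e. $u=0$ there, or {\it stress-free}, i.e. $\cd_\nu(u\cdot\tau)=0$ there, $\tau$ being the unit tangent. Different sides may carry different conditions. The change $z\to 1-z$, $T\to 1-T$ turns \eqref{System} into the oceanographic setting, in which the upper surface is heated.

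We describe the velocity by its stream function:
$$
u=(-\psi_z,\psi_x),\qquad \psi\in V,
$$
where $V$ consists of all $\psi\in W^2_2(\Om)$ such that $\psi=0$ on $\cd\Om$ and $\nabla\psi=0$ on the no-slip sides.

\begin{definition}
A pair $\psi\in V$, $T\in W^1_2(\Om)$ is a weak solution to \eqref{System} if $T|_\Ga=T_0$ and
\begin{equation}\label{Momentum}
\int\limits_\Om \nabla^2\psi:\nabla^2\Psi \ +\ \frac1{\Pra}\int\limits_\Om \Delta\psi\; u\cdot\nabla\Psi \ =\ \Ra\int\limits_\Om T\,\Psi_x\qquad\forall\,\Psi\in V,
\end{equation}
\begin{equation}\label{Heat}
\int\limits_\Om\big(\nabla T\cdot\nabla\eta+\eta\, u\cdot\nabla T\big)\ =\ 0\qquad\forall\,\eta\in W^1_2(\Om),\quad \eta|_\Ga=0 .
\end{equation}
\end{definition}

The identity \eqref{Momentum} is the first equation in \eqref{System} tested with $(-\Psi_z,\Psi_x)$. The heat transport is measured by the Nusselt number
\begin{equation}\label{Nusselt}
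\Nu \,:=\, \int\limits_\Om|\nabla T|^2 .
\end{equation}
For a smooth solution $\Nu=\int_\Ga T_0\,\cd_\nu T$. It is customary to divide \eqref{Nusselt} by its value for the fluid at rest, see \cite{RCLY}. This factor depends only on $L$ and $T_0$, and we omit it.

The problem is to find how fast $\Nu$ can grow as $\Ra\to\infty$. Rossby \cite{Rossby} predicted the rate $\Ra^{1/5}$. Siggers, Kerswell and Balmforth \cite{SKB} proved that the rate is at most $\Ra^{1/3}$, and a flow attaining this bound is said to be in the {\it ultimate regime}. Our first two theorems show that no family of steady planar flows is in this regime. They require no symmetry, stability or smallness, and no assumption on the streamlines.

\begin{theorem}\label{Theorem_1}
Let $T_0$ satisfy \eqref{Data}, and let the wall $\Ga$ be no-slip. Then for all $\Ra\ge1$ and $\Pra>0$ every weak solution to \eqref{System} satisfies
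\begin{equation}\label{Bound_1}
\Nu\ \le\ c\,\Big(\Ra^{3/13}+\Pra^{-1/4}\,\Ra^{1/4}\Big),
\end{equation}
where $c$ depends only on $L$ and $\|T_0\|_{C^2}$.
\end{theorem}

\begin{theorem}\label{Theorem_2}
Let $T_0$ satisfy \eqref{Data}, and let the wall $\Ga$ be stress-free. Then for all $\Ra\ge1$ and $\Pra>0$ every weak solution to \eqref{System} satisfies
\begin{equation}\label{Bound_2}
\Nu\ \le\ c\,\Big(\Ra^{4/15}+\Pra^{-1/6}\,\Ra^{5/18}\Big),
\end{equation}
where $c$ depends only on $L$ and $\|T_0\|_{C^2}$.
\end{theorem}

Since $\frac3{13}<\frac14$ and $\frac4{15}<\frac5{18}$, at a fixed Prandtl number the exponents are $\frac14$ and $\frac5{18}$. The third theorem gives Rossby's exponent for the kind of circulation to which his argument refers. The case of a single overturning cell corresponds to $m=2$.

\begin{theorem}\label{Theorem_3}
Let $T_0$ satisfy \eqref{Data}, let $\Ga$ be no-slip and let $\Ra\ge1$. Suppose a weak solution to \eqref{System} has the following property: for a.e. $z\in(0,\frac12)$ the segment $[0,L]$ is a union of at most $m$ intervals on each of which $\psi(\cdot,z)$ is monotone. Then
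\begin{equation}\label{Bound_3}
\Nu\ \le\ c\,m^{2/5}\,\Ra^{1/5},
\end{equation}
where $c$ depends only on $L$ and $\|T_0\|_{C^2}$, and in particular not on $\Pra$.
\end{theorem}

We now recall what is known about \eqref{System} and its time-dependent version. A survey of the physical literature can be found in \cite{HG}.

The law $\Nu\sim\Ra^{1/5}$ comes from a balance of viscosity, buoyancy and heat conduction in a laminar layer along $\Ga$, see \cite{Rossby}, and see \cite{CHL} for the case $\Pra=\infty$. It is not the only law which has been proposed or observed. The scaling theory of Shishkina, Grossmann and Lohse \cite{SGL} contains further regimes, among them a laminar one with $\Nu\sim\Ra^{1/4}$ and a turbulent one with $\Nu\sim\Ra^{1/3}$. The exponent $\frac14$ was found numerically in \cite{SW}, and also in the time-dependent planar computations of \cite{CRLY}.

The rigorous theory starts from the observation of Paparella and Young \cite{PY} that the viscous dissipation is at most $c\,\Ra$, whatever the value of $\Nu$. The bound $\Nu\le c\,\Ra^{1/3}$ was proved in \cite{SKB} by the background method. Another derivation was given by Winters and Young \cite{WY}, and the constant was improved in \cite{RBLY}. These results apply to time-dependent flows as well. At a fixed Prandtl number we know of no earlier bound with a smaller exponent, even for steady planar flows.

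The proofs just mentioned use the momentum equation only through the energy balance. One should not expect a smaller exponent from this information alone. Indeed, for the related wall-to-wall problem Doering and Tobasco \cite{DT} constructed steady planar velocity fields whose heat transport equals, up to a logarithmic factor, the cube root of their dissipation. They did not require these fields to be driven by buoyancy. Whether steady solutions of the actual equations can reach ultimate scaling has also been studied for Rayleigh--B\'enard convection, see the computations in \cite{WGD}.

Our method is to test both \eqref{Momentum} and \eqref{Heat} with functions concentrated on the streamlines $|\psi|<s$ in a layer $0<z<\ell$. The two test functions are matched so that the vertical heat flux along these streamlines cancels against the work of buoyancy. A function of $\psi$ is annihilated by $u\cdot\nabla$. Hence inertia enters only through the cut-off in space, and it carries a factor $s$ which we are free to choose.

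The separate ingredients have known origins. Functions of $\psi$ serve as multipliers in the Prandtl--Batchelor theory \cite{Batchelor}, and as test functions for cellular flows in \cite{FP}, \cite{NPR}. Estimating a gradient on a sublevel set by truncation is the standard device for elliptic equations with $L_1$ data, see \cite{BG}. For Rayleigh--B\'enard convection the momentum equation was used to limit the heat flux through a boundary layer in \cite{CD}, \cite{CNO}. The new step here is their combination in the identity \eqref{Main_identity}.

\medskip
We add three remarks on the scope of the results.
\begin{itemize}
\item We do not prove Rossby's bound for all steady flows, and we do not claim that the exponents in \eqref{Bound_1} and \eqref{Bound_2} are sharp. For no-slip $\Ga$ and fixed $\Pra$ the range between $\frac15$ and $\frac14$ remains open. By Theorem \ref{Theorem_3}, solutions can enter this range only if their number of cells grows like a power of $\Ra$.
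\item The proofs use that the flow is both steady and planar. They give nothing new for time-dependent or three-dimensional flows.
\item The estimates \eqref{Bound_1} and \eqref{Bound_2} are $o(\Ra^{1/3})$ whenever $\Ra\to\infty$ and $\Pra\,\Ra^{1/3}\to\infty$. So the ultimate regime is excluded even for some families with $\Pra\to0$.
\end{itemize}

Section \ref{Auxiliary} contains the energy bound and estimates of $\nabla\psi$ on sublevel sets of $\psi$. In Section \ref{Flux} we derive a representation of $\Nu$ and estimate its terms. Theorems \ref{Theorem_1} and \ref{Theorem_2} are proved in Section \ref{Proofs}, and Theorem \ref{Theorem_3} in Section \ref{Cells}. An embedding inequality for thin layers is proved in the Appendix.

\medskip
Our notation is as follows. The Lebesgue and Sobolev spaces are $L_q$ and $W^k_q$, and $\|\cdot\|$ without an index is the norm in $L_2(\Om)$. Subscripts $x$ and $z$ denote partial derivatives. We omit the area element in integrals over planar sets. The letter $c$ stands for positive constants which depend only on $L$ and $\|T_0\|_{C^2}$. For $0<\ell\le1$ and $s>0$ we put
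$$
S_\ell:=(0,L)\times(0,\ell),\qquad A_{\ell,s}:=\{\,(x,z)\in S_\ell:\ |\psi(x,z)|<s\,\},
$$
$$
D:=\int\limits_\Om|\nabla^2\psi|^2,\qquad E_{\ell,s}:=\int\limits_{A_{\ell,s}}|\nabla\psi|^2,\qquad F_{\ell,s}:=\int\limits_{A_{\ell,s}}|\nabla\psi|^4 .
$$

\section{Auxiliary results}\label{Auxiliary}

If $\psi\in V$, then $\nabla\psi\in L_q(\Om)$ for all $q<\infty$. The field $u$ is solenoidal and tangent to $\cd\Om$, so
\begin{equation}\label{Skew}
\int\limits_\Om u\cdot\nabla f=0\qquad\mbox{for all}\quad f\in W^1_q(\Om),\quad q>1 .
\end{equation}

We begin with the maximum principle and the energy bound of \cite{PY}.

\begin{proposition}\label{Energy}
Every weak solution to \eqref{System} satisfies
\begin{equation}\label{Energy_bound}
0\le T\le1,\qquad D\ \le\ L\,\Ra .
\end{equation}
\end{proposition}

\begin{proof}
Take $\eta=\max\{T-1,0\}$ in \eqref{Heat}. By \eqref{Skew} the convective term vanishes, so $\nabla\eta=0$ and $T\le1$. The choice $\eta=\min\{T,0\}$ gives $T\ge0$. Next take $\Psi=\psi$ in \eqref{Momentum} and $\eta=z$ in \eqref{Heat}. Using $u\cdot\nabla\psi=0$ and \eqref{Skew} we get
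$$
D\ =\ \Ra\int\limits_\Om T\psi_x\ =\ \Ra\int\limits_\Om T_z\ =\ \Ra\int\limits_0^L\big(T(x,1)-T_0(x)\big)\,dx\ \le\ L\,\Ra .\qedhere
$$
\end{proof}

The remaining statements of this section hold for any $\psi\in V$. The first one collects the embeddings we need.

\begin{proposition}\label{Embedding}
We have
\begin{equation}\label{L4_global}
\|\nabla\psi\|_{L_4(\Om)}^2\ \le\ c\,D .
\end{equation}
If $\Ga$ is no-slip, then for $0<\ell\le1$
\begin{equation}\label{Layer}
\|\nabla\psi\|_{L_2(S_\ell)}^2\ \le\ \ell^2D,\qquad \|\nabla\psi\|_{L_4(S_\ell)}^2\ \le\ c\,\ell\,D .
\end{equation}
\end{proposition}

\begin{proof}
As $\psi$ vanishes on $\cd\Om$, the mean value of $\nabla\psi$ is zero, and \eqref{L4_global} is the Sobolev--Poincar\'e inequality. If $\Ga$ is no-slip, then $\nabla\psi|_\Ga=0$, and \eqref{Layer} follows from Proposition \ref{Thin} in the Appendix.
\end{proof}

On the set where $|\psi|<s$ one gains a factor $s$, even though $\psi$ may change sign any number of times.

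\begin{proposition}\label{Sublevel}
Let $0<\ell\le\frac12$ and $s>0$. Then
\begin{equation}\label{Sub_general}
E_{\ell,s}\le c\,s\,D^{1/2},\qquad F_{\ell,s}\le c\,s\,D^{3/2},\qquad \int\limits_{A_{\ell,s}}\psi_x^2\ \le\ c\,s\,(\ell D)^{1/2}.
\end{equation}
If $\Ga$ is no-slip, then also
\begin{equation}\label{Sub_noslip}
E_{\ell,s}\le c\,s\,(\ell D)^{1/2},\qquad F_{\ell,s}\le c\,s\,\ell\,D^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\bar\psi:=\max\{-s,\min\{\psi,s\}\}$. This function vanishes on $\cd\Om$ and belongs to $W^1_q(\Om)$ for all $q<\infty$. Its gradient equals $\nabla\psi$ on $\{|\psi|<s\}$ and vanishes a.e. outside this set. Let $\zeta=\zeta(z)\ge0$ be Lipschitz and let $k\in\{2,4\}$. The field $\zeta|\nabla\psi|^{k-2}\nabla\psi$ belongs to $W^1_{3/2}(\Om)$, so we may integrate by parts:
\begin{equation}\label{By_parts}
\begin{gathered}
\int\limits_{\{|\psi|<s\}}\zeta\,|\nabla\psi|^k\ =\ -\int\limits_\Om\bar\psi\,\div\big(\zeta|\nabla\psi|^{k-2}\nabla\psi\big)\\
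\le\ c\,s\int\limits_\Om|\nabla\psi|^{k-2}\Big(\zeta\,|\nabla^2\psi|+|\zeta'|\,|\nabla\psi|\Big).
\end{gathered}
\end{equation}
For $\zeta\equiv1$ the H\"older inequality and \eqref{L4_global} give the first two estimates in \eqref{Sub_general}. For the third one we integrate by parts in $x$ only:
$$
\int\limits_{A_{\ell,s}}\psi_x^2\ =\ -\int\limits_{S_\ell}\bar\psi\,\psi_{xx}\ \le\ s\,(L\ell)^{1/2}D^{1/2}.
$$

Now let $\Ga$ be no-slip. Choose $\zeta$ equal to $1$ on $[0,\ell]$, equal to $0$ for $z\ge2\ell$, and linear in between. By the first inequality in \eqref{Layer},
$$
\big\|\,\zeta|\nabla^2\psi|+|\zeta'||\nabla\psi|\,\big\|\ \le\ 3D^{1/2}.
$$
So the right-hand side of \eqref{By_parts} is at most $c\,s\,|S_{2\ell}|^{1/2}D^{1/2}$ for $k=2$, and at most $c\,s\,\|\nabla\psi\|^2_{L_4(S_{2\ell})}D^{1/2}$ for $k=4$. Together with the second inequality in \eqref{Layer} this proves \eqref{Sub_noslip}.
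\end{proof}

A stress-free wall may carry a fast surface current. The next estimate shows that such a current moves little fluid along the streamlines $|\psi|<s$. It is needed only for Theorem \ref{Theorem_2}.

\begin{proposition}\label{Variation}
For $0<\ell\le1$ and $s>0$
\begin{equation}\label{Var_bound}
\int\limits_{A_{\ell,s}}|\psi_z|\ \le\ c\,\Big(s+\ell^{3/4}s^{1/2}D^{1/4}\Big).
\end{equation}
\end{proposition}

\begin{proof}
For a.e. $x$ the function $f:=\psi(x,\cdot)$ belongs to $W^2_2(0,\ell)\subset C^1([0,\ell])$. Put
$$
J:=\{\,z\in(0,\ell):\ |f(z)|<s\,\},\qquad \mu(x):=\int\limits_0^\ell|f''|\,dz .
$$
If $f'$ has no zero in $[0,\ell]$, then $f$ is monotone and $\int_J|f'|\,dz\le2s$. If $f'$ has a zero, then $|f'|\le\mu(x)$ on $[0,\ell]$. In this case, with $\bar f:=\max\{-s,\min\{f,s\}\}$, we find
$$
\int\limits_J|f'|^2dz\ =\ \bar f f'\,\Big|_0^\ell-\int\limits_0^\ell\bar f f''\,dz\ \le\ 3s\,\mu(x).
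$$
So in both cases
$$
\int\limits_J|f'|\,dz\ \le\ 2s+\big(3\,\ell\, s\,\mu(x)\big)^{1/2}.
$$
We integrate this in $x$ and use $\int_0^L\mu\,dx\le(L\ell D)^{1/2}$.
\end{proof}

\section{A representation of the heat flux}\label{Flux}

From now on $(\psi,T)$ is a weak solution to \eqref{System}. Fix two functions $b\in C_0^\infty(-1,1)$ and $H\in C_0^\infty(-1,1)$, extended by zero to $\mathbb R$, such that
$$
b(0)=0,\qquad b'(0)=1,\qquad H(0)=1 .
$$
For parameters $0<\ell\le\frac12$ and $s>0$ we define
$$
\be(t):=s\,b(t/s),\qquad \Th(x,z):=T_0(x)\,H(z/\ell).
$$
The function $\be$ is supported in $(-s,s)$, and $\Th$ vanishes in $\Om\setminus S_\ell$. Moreover,
\begin{equation}\label{Cutoffs}
\begin{gathered}
|\be|\le c\,s,\qquad|\be'|\le c,\qquad|\be''|\le c\,s^{-1},\qquad |\Th|+|\Th_x|\le c,\\
|\Th_z|+|\Th_{xz}|\le c\,\ell^{-1},\qquad|\Th_{zz}|\le c\,\ell^{-2},\qquad|\nabla^2\Th_z|\le c\,\ell^{-3}.
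\end{gathered}
\end{equation}
Our test functions are
\begin{equation}\label{Tests}
\eta:=\Th\,\be'(\psi),\qquad\Psi:=\Th_z\,\be(\psi).
\end{equation}
Both vanish outside $A_{\ell,s}$. Since $\be'(0)=1$, the function $\eta\in W^1_2(\Om)$ equals $T_0$ on $\Ga$. Since $\nabla\psi\in L_4(\Om)$, we have $\Psi\in W^2_2(\Om)$. As $\be(0)=0$, the function $\Psi$ vanishes on $\cd\Om$ and its gradient vanishes on the no-slip sides. So $\Psi\in V$.

The following identity is the basis of all three theorems.

\begin{proposition}\label{Representation}
We have
\begin{equation}\label{First_identity}
\Nu\ =\ I_1-\int\limits_\Om T\,u\cdot\nabla\eta\ =\ I_1+I_2-\int\limits_\Om T\,\Psi_x
\end{equation}
and
\begin{equation}\label{Main_identity}
\Nu\ =\ I_1+I_2+I_3+I_4,
\end{equation}
where
$$
I_1:=\int\limits_\Om\nabla T\cdot\nabla\eta,\qquad I_2:=\int\limits_\Om T\,\big(\Th_x\be(\psi)\big)_z,
$$
$$
I_3:=-\frac1{\Ra}\int\limits_\Om\nabla^2\psi:\nabla^2\Psi,\qquad
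I_4:=-\frac1{\Pra\,\Ra}\int\limits_\Om\Delta\psi\;\be(\psi)\;u\cdot\nabla\Th_z .
$$
\end{proposition}

\begin{proof}
The function $T-\eta$ vanishes on $\Ga$, so it is admissible in \eqref{Heat}. Applying \eqref{Skew} to $f=T^2$ and to $f=T\eta$ we obtain
$$
\Nu\ =\ I_1+\int\limits_\Om\eta\,u\cdot\nabla T\ =\ I_1-\int\limits_\Om T\,u\cdot\nabla\eta .
$$
Since $u\cdot\nabla\psi=0$,
\begin{equation}\label{Matching}
u\cdot\nabla\eta\ =\ \be'(\psi)\big(\psi_x\Th_z-\psi_z\Th_x\big)\ =\ \Psi_x-\big(\Th_x\be(\psi)\big)_z ,
\end{equation}
and \eqref{First_identity} follows. For the same reason $u\cdot\nabla\Psi=\be(\psi)\,u\cdot\nabla\Th_z$. So \eqref{Momentum} says that $-\int_\Om T\Psi_x=I_3+I_4$.
\end{proof}

In \eqref{Main_identity} the term $I_1$ is the conduction of heat out of $A_{\ell,s}$, and $I_2$ is the horizontal transport. The terms $I_3$ and $I_4$ are the viscous and inertial contributions, which together balance the vertical transport. We now estimate all four, for either boundary condition on $\Ga$.

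\begin{proposition}\label{Terms}
For $0<\ell\le\frac12$ and $s>0$ the following inequalities hold:
\begin{align}
|I_1|\ &\le\ \tfrac14\,\Nu+c\,\big(\ell^{-1}+s^{-2}E_{\ell,s}\big),\label{I1}\\
|I_2|\ &\le\ \tfrac14\,\Nu+c\,s^2\ell,\label{I2a}\\
|I_2|\ &\le\ c\,\big(s+\ell^{3/4}s^{1/2}\Ra^{1/4}\big),\label{I2b}\\
|I_3|\ &\le\ c\,\ell^{-1}+c\,\Ra^{-1/2}\big(\ell^{-1}s^{-1}F_{\ell,s}^{1/2}+\ell^{-2}E_{\ell,s}^{1/2}\big),\label{I3}\\
|I_4|\ &\le\ c\,\Pra^{-1}s^{3/2}\,\ell^{-7/4}\,\Ra^{-1/4}.\label{I4}
\end{align}
\end{proposition}

\begin{proof}
We have $\nabla\eta=\be'(\psi)\nabla\Th+\Th\,\be''(\psi)\nabla\psi$. By \eqref{Cutoffs} and $|S_\ell|=L\ell$,
$$
\|\nabla\eta\|^2\ \le\ c\,\big(\ell^{-1}+s^{-2}E_{\ell,s}\big).
$$
As $|I_1|\le\frac14\Nu+\|\nabla\eta\|^2$, this gives \eqref{I1}.

The function $\Th_x\be(\psi)$ vanishes on $\cd\Om$, so $I_2=-\int_\Om T_z\Th_x\be(\psi)$. Since $\|\Th_x\be(\psi)\|^2\le c\,s^2\ell$, we get \eqref{I2a}. Alternatively, we can use $0\le T\le1$:
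$$
|I_2|\ \le\ \int\limits_\Om\big|\Th_{xz}\be(\psi)+\Th_x\be'(\psi)\psi_z\big|\ \le\ c\,s+c\int\limits_{A_{\ell,s}}|\psi_z| .
$$
Then \eqref{I2b} follows from \eqref{Var_bound} and \eqref{Energy_bound}.

To estimate $I_3$ we differentiate $\Psi$ twice. By \eqref{Cutoffs}, a.e. on $A_{\ell,s}$
$$
|\nabla^2\Psi|\ \le\ c\,\Big(\ell^{-1}|\nabla^2\psi|+\ell^{-1}s^{-1}|\nabla\psi|^2+\ell^{-2}|\nabla\psi|+\ell^{-3}|\be(\psi)|\Big),
$$
and $\nabla^2\Psi=0$ a.e. outside $A_{\ell,s}$. The function $\be(\psi)$ vanishes on $\Ga$, so Proposition \ref{Thin} gives $\|\be(\psi)\|_{L_2(S_\ell)}\le c\,\ell\,E_{\ell,s}^{1/2}$. Therefore
$$
\|\nabla^2\Psi\|\ \le\ c\,\Big(\ell^{-1}D^{1/2}+\ell^{-1}s^{-1}F_{\ell,s}^{1/2}+\ell^{-2}E_{\ell,s}^{1/2}\Big).
$$
Since $|I_3|\le\Ra^{-1}D^{1/2}\|\nabla^2\Psi\|$ and $D\le L\,\Ra$, we arrive at \eqref{I3}.

Finally, $u\cdot\nabla\Th_z=\psi_x\Th_{zz}-\psi_z\Th_{xz}$. Using \eqref{Cutoffs}, \eqref{Sub_general} and $\ell\le1$ we find
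$$
\big\|\be(\psi)\,u\cdot\nabla\Th_z\big\|\ \le\ c\,s\,\Big(\ell^{-2}s^{1/2}(\ell D)^{1/4}+\ell^{-1}s^{1/2}D^{1/4}\Big)\ \le\ c\,s^{3/2}\ell^{-7/4}D^{1/4}.
$$
Hence $|I_4|\le c\,(\Pra\,\Ra)^{-1}s^{3/2}\ell^{-7/4}D^{3/4}$, and \eqref{I4} follows from \eqref{Energy_bound}.
\end{proof}

For very small Prandtl numbers we will need the bound of \cite{SKB}. In our setting it follows from \eqref{First_identity} in a few lines.

\begin{proposition}\label{Old_bound}
If $\Ra\ge1$, then $\Nu\le c\,\Ra^{1/3}$.
\end{proposition}

\begin{proof}
Take $\ell=\frac12$. By the first equality in \eqref{Matching},
$$
\Big|\int\limits_\Om T\,u\cdot\nabla\eta\,\Big|\ \le\ c\int\limits_{A_{\ell,s}}|\nabla\psi|\ \le\ c\,E_{\ell,s}^{1/2}.
$$
Combining this with \eqref{First_identity}, \eqref{I1}, \eqref{Sub_general} and \eqref{Energy_bound} we obtain
$$
\Nu\ \le\ c\,\big(1+s^{-1}\Ra^{1/2}+s^{1/2}\Ra^{1/4}\big).
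$$
It remains to put $s=\Ra^{1/6}$.
\end{proof}

\section{Bounds for arbitrary steady flows}\label{Proofs}

We first treat the no-slip wall.

\begin{proof}[Proof of Theorem \ref{Theorem_1}]
By \eqref{Layer}, \eqref{Sub_noslip} and \eqref{Energy_bound} we have
$$
E_{\ell,s}\le c\,\ell^2\Ra,\qquad E_{\ell,s}\le c\,s\,(\ell\,\Ra)^{1/2},\qquad F_{\ell,s}\le c\,s\,\ell\,\Ra^{3/2}.
$$
We use the second of these inequalities in \eqref{I1}, and the first and third ones in \eqref{I3}. Then \eqref{Main_identity}, \eqref{I2a} and \eqref{I4} give
\begin{equation}\label{Master_1}
\Nu\ \le\ c\,\left(\frac1\ell+\frac{(\ell\,\Ra)^{1/2}}{s}+s^2\ell+\frac{\Ra^{1/4}}{(\ell s)^{1/2}}+\frac{s^{3/2}}{\Pra\;\ell^{7/4}\,\Ra^{1/4}}\right)
\end{equation}
for all $0<\ell\le\frac12$ and $s>0$. Put
$$
M:=\max\big\{\Ra^{3/13},\ \Pra^{-1/4}\Ra^{1/4}\big\}.
$$
We have to show that $\Nu\le cM$. If $M>\frac12\Ra^{1/3}$, this is contained in Proposition \ref{Old_bound}. Otherwise we choose
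$$
\ell:=M^{3/2}\,\Ra^{-1/2},\qquad s:=M^{-1/4}\,\Ra^{1/4}.
$$
Then $\ell\le2^{-3/2}<\frac12$. The second and third terms in the brackets in \eqref{Master_1} are both equal to $M$. The other three are
$$
\frac1\ell=M\left(\frac{\Ra}{M^5}\right)^{1/2},\qquad
\frac{\Ra^{1/4}}{(\ell s)^{1/2}}=M\left(\frac{\Ra^3}{M^{13}}\right)^{1/8},
$$
$$
\frac{s^{3/2}}{\Pra\;\ell^{7/4}\,\Ra^{1/4}}=M\,\frac{\Ra}{\Pra\,M^4}.
$$
Each of them is at most $M$, by the definition of $M$ and because $\Ra\ge1$. This proves \eqref{Bound_1}.
\end{proof}

For a stress-free wall the estimates \eqref{Layer} and \eqref{Sub_noslip} are not available. We replace them by \eqref{Sub_general}, and we use \eqref{I2b} in place of \eqref{I2a}.

\begin{proof}[Proof of Theorem \ref{Theorem_2}]
By \eqref{Sub_general} and \eqref{Energy_bound},
$$
E_{\ell,s}\le c\,s\,\Ra^{1/2},\qquad F_{\ell,s}\le c\,s\,\Ra^{3/2}.
$$
So \eqref{Main_identity}, \eqref{I1}, \eqref{I2b}, \eqref{I3} and \eqref{I4} yield
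\begin{equation}\label{Master_2}
\begin{gathered}
\Nu\ \le\ c\,\left(\frac{\Ra^{1/2}}{s}+\ell^{3/4}s^{1/2}\Ra^{1/4}+\frac1\ell+s\right.\\
\left.+\ \frac{\Ra^{1/4}}{\ell\,s^{1/2}}+\frac{s^{1/2}}{\ell^2\,\Ra^{1/4}}+\frac{s^{3/2}}{\Pra\;\ell^{7/4}\,\Ra^{1/4}}\right)
\end{gathered}
\end{equation}
for all $0<\ell\le\frac12$ and $s>0$. This time we put
$$
M:=\max\big\{\Ra^{4/15},\ \Pra^{-1/6}\Ra^{5/18}\big\}.
$$
By Proposition \ref{Old_bound} we may again assume that $M\le\frac12\Ra^{1/3}$. We choose
$$
\ell:=M^2\,\Ra^{-2/3}\le\tfrac14,\qquad s:=M^{-1}\Ra^{1/2}.
$$
The first two terms in the brackets in \eqref{Master_2} are equal to $M$. The remaining five, divided by $M$, are respectively
$$
\frac{\Ra^{2/3}}{M^3},\qquad\frac{\Ra^{1/2}}{M^2},\qquad\frac{\Ra^{2/3}}{M^{5/2}},\qquad\frac{\Ra^{4/3}}{M^{11/2}},\qquad\frac{\Ra^{5/3}}{\Pra\,M^6}.
$$
The first four of these ratios are at most $1$ because $M\ge\Ra^{4/15}$ and $\Ra\ge1$. The last one is at most $1$ because $M\ge\Pra^{-1/6}\Ra^{5/18}$. Hence $\Nu\le cM$, and \eqref{Bound_2} follows.
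\end{proof}

\section{Flows with a bounded number of cells}\label{Cells}

When the number of cells is known, the vertical transport in \eqref{First_identity} can be estimated directly. The momentum equation then enters only through the energy bound, so the result is independent of $\Pra$.

\begin{proof}[Proof of Theorem \ref{Theorem_3}]
Let $0<\ell\le\frac12$ and $s>0$. On an interval where $\psi(\cdot,z)$ is monotone, the integral of $|\psi_x|$ over the set $\{|\psi|<s\}$ is at most $2s$. Summing over the intervals and integrating in $z$ we get
$$
\int\limits_{A_{\ell,s}}|\psi_x|\ \le\ 2\,m\,s\,\ell .
$$
As $0\le T\le1$, this and \eqref{Cutoffs} imply
$$
\Big|\int\limits_\Om T\,\Psi_x\Big|\ \le\ \int\limits_\Om\big|\Th_{xz}\be(\psi)+\Th_z\be'(\psi)\psi_x\big|\ \le\ c\,m\,s .
$$
We insert this into \eqref{First_identity}, together with \eqref{I1}, \eqref{I2a} and the inequality $E_{\ell,s}\le c\,\ell^2\Ra$, which follows from \eqref{Layer} and \eqref{Energy_bound}. The result is
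$$
\Nu\ \le\ c\,\left(\frac1\ell+\frac{\ell^2\,\Ra}{s^2}+s^2\ell+m\,s\right).
$$
Put $M:=m^{2/5}\Ra^{1/5}\ge1$, and choose $\ell:=\frac1{2M}$, $s:=\frac Mm$. The four terms in the brackets become $2M$, $\frac M4$, $\frac M{2m^2}$ and $M$. This proves \eqref{Bound_3}.
\end{proof}

\section{Appendix}

Here we prove the inequalities for a thin layer which were used in Propositions \ref{Embedding} and \ref{Terms}.

\begin{proposition}\label{Thin}
Let $0<\ell\le1$, and let $f\in W^1_2(S_\ell)$ vanish on $\Ga$. Then
$$
\|f\|_{L_2(S_\ell)}\le\ell\,\|f_z\|_{L_2(S_\ell)},\qquad\|f\|_{L_4(S_\ell)}^2\le c\,\ell\,\|\nabla f\|_{L_2(S_\ell)}^2,
$$
where $c$ depends only on $L$.
\end{proposition}

\begin{proof}
The first inequality follows from $|f(x,z)|^2\le\ell\int_0^\ell|f_z(x,t)|^2dt$. To prove the second one, divide $S_\ell$ into $\lceil L/\ell\rceil$ equal rectangles $Q_j$ of height $\ell$. Their width lies between $\min\{L,\frac12\}\,\ell$ and $\ell$. On the unit square the Sobolev--Poincar\'e inequality bounds the $L_4$--norm of a function vanishing on the lower side by the $L_2$--norm of its gradient. After rescaling it becomes
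$$
\int\limits_{Q_j}|f|^4\ \le\ c\,\ell^2\Big(\int\limits_{Q_j}|\nabla f|^2\Big)^2 .
$$
We sum over $j$ and use $\sum a_j^2\le(\sum a_j)^2$ for $a_j\ge0$.
\end{proof}

\end{document}
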